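\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\det}{\operatorname{det}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of Nakahama's Theorems on\\ Weighted Bergman Inner Products and\\ Parseval--Plancherel-Type Formulas under Subgroups}
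\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,G_1)$ be an irreducible symmetric pair of holomorphic type, and let $\fp^+=\fp^+_1\oplus\fp^+_2$ be the corresponding splitting of the space containing the bounded symmetric domain $G/K$. For every $K_1$-type of polynomials $f$ on $\fp^+_2$, Nakahama computed the top term of the weighted Bergman inner product $\langle f,\re^{(\cdot|\overline z)}\rangle_\lambda$ and bounded its poles in $\lambda$. The top terms are the coefficients of the Parseval--Plancherel-type formula for the restriction to $G_1$. We prove both results in full by arguments common to the classical and exceptional pairs. A change of variables in a gamma integral expresses every top term as one product over a Young diagram. Maximizing a matrix coefficient turns the bound on the poles into an elementary inequality between eigenvalues.
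\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give a short and uniform proof of the main results of Nakahama~\cite{N3} on the restriction of holomorphic discrete series representations of scalar type to symmetric subgroups.

Let $D\simeq G/K$ be a bounded symmetric domain in a complex vector space $\fp^+$, and let $\cH_\lambda(D)$ be the weighted Bergman space, on which the universal covering group $\widetilde G$ acts unitarily for large $\lambda$. A symmetric subgroup $G_1\subset G$ of holomorphic type comes with an involution $\sigma$ of $\fp^+$, whose eigenspaces for $1$ and $-1$ are denoted by $\fp^+_1$ and $\fp^+_2$. By a theorem of Kobayashi~\cite{Ko}, the irreducible summands of $\cH_\lambda(D)|_{\widetilde G_1}$ are generated by the irreducible components $\cP_\bk(\fp^+_2)$ of the space of polynomials on $\fp^+_2$ under $K_1=K\cap G_1$. Nakahama studies the inner product
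\begin{equation}\label{aim}
\bigl\langle f(x),\re^{(x|\overline z)}\bigr\rangle_{\lambda,x},\qquad f\in\cP_\bk(\fp^+_2),\quad z\in\fp^+.
\end{equation}
Its \emph{top term}, that is, its restriction to $z\in\fp^+_2$, equals $C(\lambda,\bk)f(z)$ for a scalar $C(\lambda,\bk)$. These scalars are the coefficients of the Parseval--Plancherel-type formula. The \emph{poles} of \eqref{aim} locate $\cP_\bk(\fp^+_2)$ among the submodules that appear for small $\lambda$. The main results of \cite{N3} are formulas for the top terms (Theorems 5.1, 6.1, 8.4 there) and bounds for the poles (Theorems 5.2, 6.2, 8.1 there).

As an example, take $(G,G_1)=({\rm SU}(r,r),{\rm SO}^*(2r))$. Then $\fp^+$ and $\fp^+_2$ are the complexifications of the spaces of Hermitian and of real symmetric $r\times r$ matrices, and the projection from the first space to the second is $x\mapsto\Re x$. Here both halves of our proof rest on the identity
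\begin{equation}\label{intro_identity}
\det\bigl(\Re(x^{-1})\bigr)=\det(\Re x)\,\det(x)^{-2}.
\end{equation}
The top term is, up to sign, a moment of $\Re(y^{-1})$ for a Wishart matrix $y$, and \eqref{intro_identity} allows us to remove a column of $\bk$ by shifting $\lambda$. The bound on the poles reduces to the following fact: if a positive semidefinite matrix $y$ has eigenvalues $m_1\ge m_2\ge\cdots$ and $\Re y$ has eigenvalues $k_1\ge k_2\ge\cdots$, then $m_a\le k_i+k_j$ for $i+j=2a+1$. This follows from \eqref{intro_identity} as well.

In \cite{N3} the top terms are obtained by four separate inductions. They use Rodrigues-type formulas and hypergeometric evaluations in rank two that come from \cite{N2}. The poles require further inductions, the Littlewood--Richardson rule for the classical pairs, and an explicit series computation for $(E_{7(-25)},{\rm SU}(2,6))$. The sequel \cite{N4} computes \eqref{aim} completely for some further $\bk$. For earlier Plancherel formulas in other realizations, see \cite{BS,HK}, and for tensor products see \cite{PZ}.

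In this article we prove the formula for the top terms (Theorem~\ref{thm_top}) and the bound for the poles (Theorem~\ref{thm_poles}) for all pairs and all $\bk$, and deduce the Parseval--Plancherel-type formula (Corollary~\ref{cor_Plancherel}). The two theorems use only the Faraut--Kor\'anyi norm formula and textbook facts on Jordan algebras, and none of the tools listed in the previous paragraph. We do not revisit the further applications in \cite{N3}, such as the factorization of symmetry breaking operators.

Several ideas are borrowed. From \cite{N2,N3} we keep the passage to Peirce subalgebras and the plan of splitting off a determinant by means of \eqref{intro_identity}. The recursion in Lemma~\ref{lem_column} is the top term of Nakahama's Rodrigues-type formulas. What differs is its derivation, and the closed form that solves it in all cases at once. Our treatment of the poles is unrelated to that in \cite{N3}. Lemma~\ref{lem_moment} is a real version of the principle that highest weights of a restriction lie in the projection of a coadjoint orbit \cite{GS,He}, and maximizing a matrix coefficient is a known way to prove such statements. See \cite{OS,Pa} for real moment maps, including $x\mapsto\Re x$. For block matrices, the eigenvalue inequality we need is due to Aronszajn (see \cite[Section III.2]{Bh}).

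Section~\ref{sec_prelim} fixes the notation and lists the facts we quote. Section~\ref{sec_key} contains the key lemmas, and Section~\ref{sec_results} the theorems. In Section~\ref{sec_cases} we substitute the structure constants and recover the formulas as printed in \cite{N3}.

\section{Preliminaries}\label{sec_prelim}

Partitions and lists of non-negative eigenvalues are written in non-increasing order and are continued by zeros. We write $|\bz|=\sum_i z_i$, and $\underline 1_s=(1,\dots,1)$ with $s$ entries. A scalar added to a tuple is added to each entry.

\subsection{Euclidean Jordan algebras}

Let $E$ be a Euclidean Jordan algebra with unit $e$, symmetric cone $\Omega_E$, and inner product $(x|y)=\tr(xy)$. Let $L(x)$ be the multiplication by $x$, and $P(x)=2L(x)^2-L(x^2)$. The operators $P(x)$, $x\in\Omega_E$, generate a connected group $H_E$, transitive on $\Omega_E$. Its Lie algebra is $L(E)\oplus[L(E),L(E)]$, and the second summand consists of the derivations. The operators $L(x)$ are symmetric and the derivations are skew. Let $\rd^*x$ be the $H_E$-invariant measure on $\Omega_E$ that agrees with $\rd x$ at $e$. An endomorphism $A$ of $E$ acts on functions by $(AF)(x)=\frac{\rd}{\rd t}F(\re^{tA}x)|_{t=0}$.

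Fix a Jordan frame $c_1,\dots,c_s$, and let $d_{ij}$ $(i<j)$ be the dimensions of the off-diagonal Peirce spaces. Let $\Delta_j$ be the principal minor attached to $c_1+\dots+c_j$, and put $\Delta_\bz=\prod_{j=1}^s\Delta_j^{z_j-z_{j+1}}$ with $z_{s+1}=0$. We quote the following facts from \cite[Chapters II, III, VI, VII and Lemma X.4.4]{FK}. For non-simple $E$ they follow by taking products over the simple ideals.

\begin{enumerate}
\item[(F1)] For $g\in H_E$ and $x\in\Omega_E$ we have $(gx)^{-1}=g^{*-1}x^{-1}$ and $\det(gx)=\det(ge)\det(x)$. If $E$ is simple of dimension $n$, then $\Det_E g=\det(ge)^{n/s}$. There is a subgroup $T\subset H_E$, simply transitive on $\Omega_E$, such that $H_E=T\Aut(E)_0$ and
\[ \Delta_\bz(tx)=\Delta_\bz(te)\Delta_\bz(x),\qquad t\in T. \]
Differentiating along the element of the Lie algebra of $T$ that maps $e$ to a given $v\in E$, we get a derivation $\delta\in[L(E),L(E)]$ with
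\begin{equation}\label{Iwasawa}
(L(v)+\delta)\Delta_\bz=\Bigl(v\Bigm|\sum_i z_ic_i\Bigr)\Delta_\bz .
\end{equation}
\item[(F2)] (Gindikin's integral.) There is a constant $c_E>0$ such that, if $\tau$ and all the arguments of $\Gamma$ are positive,
\[ \int_{\Omega_E}\Delta_\bz(x^{-1})\,\re^{-\tau\tr x}\,\rd^*x=c_E\,\tau^{|\bz|}\prod_{i=1}^s\Gamma\Bigl(-z_i-\frac12\sum_{j>i}d_{ij}\Bigr). \]
\item[(F3)] For $x,y\in\Omega_E$ we have $\det(x^{-1}+y^{-1})=\det(x+y)/(\det x\det y)$. If $E'$ and $E''$ are the Peirce $1$-spaces of two complementary idempotents, and subscripts denote orthogonal projections, then
\[ \det_{E'}\bigl((x^{-1})_{E'}\bigr)=\det_{E''}(x_{E''})/\det x . \]
\end{enumerate}
We write $x\le y$ if $y-x\in\overline{\Omega_E}$, and we also need Weyl's monotonicity of eigenvalues (see \cite{Hi}).
\begin{enumerate}
\item[(F4)] If $x\le y$, then the $i$-th eigenvalue of $x$ is at most that of $y$, for every $i$.
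\end{enumerate}
Indeed, by continuity we may assume $g(y-x)=e$ for some $g\in H_E$. The number of positive eigenvalues of an invertible element is constant along its $H_E$-orbit, and it does not drop when $e$ is added. So for generic $\tau\in\BR$, the element $y-\tau e$ has at least as many positive eigenvalues as $x-\tau e$.

For a partition $\bm$ and simple $E$, let $\cP_\bm(E)$ be the span of the polynomials $\Delta_\bm\circ g$, $g\in H_E$. By (F1) it suffices to take $g\in\Aut(E)_0$, and then $\Delta_\bm\circ g$ is the polynomial $\Delta_\bm$ of another frame. If $E$ has two simple ideals, $\bm$ is a pair of partitions and $\cP_\bm(E)$ is the tensor product.

\subsection{Polynomials and weighted Bergman inner products}

Let $\fp^+$ be a simple Hermitian positive Jordan triple system with Peirce multiplicity $d$ and genus $p$ (see \cite{FKKLR,Lo}). We normalize $(x|\overline y)$ so that primitive tripotents have length one. The Peirce $2$-space of a non-zero tripotent is the complexification of a simple Euclidean Jordan algebra with the same $d$. A polynomial on a subspace of $\fp^+$ is regarded as a polynomial on $\fp^+$ through the orthogonal projection. In this way a frame of tripotents defines polynomials $\Delta_\bm$ on $\fp^+$.

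By the theorem of Hua, Kostant and Schmid, $\cP(\fp^+)=\bigoplus_\bm\cP_\bm(\fp^+)$. The summands are irreducible and mutually inequivalent under $K$, and $\cP_\bm(\fp^+)$ contains the $\Delta_\bm$ of every frame. Let $\pi_\bm$ be the projection onto $\cP_\bm(\fp^+)$, and put
\[ R_\lambda:=\sum_\bm\frac{\pi_\bm}{(\lambda)_\bm},\qquad (\lambda)_\bm:=\prod_i\Bigl(\lambda-\frac d2(i-1)\Bigr)_{m_i}, \]
where $(x)_m=x(x+1)\cdots(x+m-1)$. Let $\langle\cdot,\cdot\rangle_F$ be the Fischer inner product, with reproducing kernel $\re^{(x|\overline z)}$. With respect to it, the adjoint of the action of an endomorphism $A$ is the action of $A^*$. Let $\langle\cdot,\cdot\rangle_\lambda$ be the inner product of $\cH_\lambda(D)$, normalized by $\|1\|_\lambda=1$. The theorem of Faraut and Kor\'anyi \cite{FK0} says that, for $\Re\lambda>p-1$ and polynomials $f,g$,
\begin{equation}\label{FK}
\langle f,g\rangle_\lambda=\langle R_\lambda f,g\rangle_F,\qquad\text{and hence}\qquad \bigl\langle f(x),\re^{(x|\overline z)}\bigr\rangle_{\lambda,x}=(R_\lambda f)(z).
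\end{equation}

We also allow $\fp^+=\fp^+_0\oplus\fp^+_0$ with $\fp^+_0$ simple. Then $\lambda=(\lambda_1,\lambda_2)$ and $\bm=(\bm',\bm'')$ are pairs, and all notation is read factor by factor. For instance, $(\lambda)_\bm=(\lambda_1)_{\bm'}(\lambda_2)_{\bm''}$ and $\det(y',y'')^\lambda=\det(y')^{\lambda_1}\det(y'')^{\lambda_2}$.

\subsection{Restriction to symmetric subgroups}\label{subsec_pairs}

Let $(G,G_1)$ be an irreducible symmetric pair of holomorphic type. The primitive tripotents of $\fp^+_2$ have a common rank $\eps\in\{1,2\}$ in $\fp^+$ (the number $\eps_2$ of \cite{N3}). The pairs fall into three classes, listed in \cite[Sections 4--6, 8]{N3}.
\begin{itemize}
\item \emph{Simple case.} Both $\fp^+$ and $\fp^+_2$ are simple.
\item \emph{Non-simple case.} Here $\fp^+$ is simple, $\eps=1$, and $\fp^+_2$ is the sum of two simple ideals, of ranks $r'$, $r''$ and with the same multiplicity $d$ as $\fp^+$.
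\item \emph{Tensor product case.} Here $\fp^+=\fp^+_0\oplus\fp^+_0$, $\sigma(x,y)=(y,x)$ and $\eps=2$.
\end{itemize}
Let $r_2$ be the rank of $\fp^+_2$. The $K_1$-types $\cP_\bk(\fp^+_2)$ are mutually inequivalent. They are indexed by partitions $\bk=(k_1,\dots,k_{r_2})$, except in the non-simple case, where the index is a pair of partitions $(\bk',\bk'')$. In that case we merge $\bk'$ and $\bk''$ into one partition $\bk$, and remember which ideal each part belongs to. We fix a frame $c_1,\dots,c_{r_2}$ of $\fp^+_2$, with $c_i$ in the ideal to which $k_i$ belongs. Let $d_{ij}$ $(i<j)$ be the dimensions of the off-diagonal Peirce spaces of this frame \emph{in $\fp^+_2$}.

For $1\le s\le r_2$, let $V=V^{(s)}$ be the Euclidean Jordan algebra with unit $e=c_1+\dots+c_s$ whose complexification is the Peirce $2$-space of $e$ in $\fp^+$. It has rank $\eps s$. We write $n_s$ for its dimension and $\Omega$ for its cone. The map $\theta:=-\sigma$ fixes $e$, so it is an involutive automorphism of $V$. Thus
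\[ V=U\oplus W,\qquad U:=V\cap\fp^+_2,\quad W:=V\cap\fp^+_1,\qquad x_U=\tfrac12(x+\theta x). \]
The subalgebra $U$ has the Jordan frame $c_1,\dots,c_s$ and the cone $\Omega_U=\Omega\cap U$. Traces and determinants without a subscript refer to $V$. On $U$ we have $\tr=\eps\tr_U$ and $\det=(\det_U)^\eps$, and $\tr$ vanishes on $W$.

In the non-simple case, for $s=r_2$, the two ideals $U'$, $U''$ of $U$ are the full Peirce $1$-spaces of their units in $V$, by a dimension count. In the tensor product case $V\simeq V_0\oplus V_0$, with $\theta$ exchanging the summands.

Finally we set
\begin{equation}\label{gamma}
\gamma_{ij}:=\frac{n_j}{j}-1-\frac12\sum_{i<t\le j}d_{it},\qquad 1\le i\le j\le r_2,
\end{equation}
and
\[ (\Lambda,\widehat\bk):=\begin{cases}
\bigl(\lambda,\ (2k_1,2k_2,\dots)\bigr), & \eps=1,\\
\bigl(2\lambda,\ (k_1,k_1,k_2,k_2,\dots)\bigr), & \eps=2,\ \fp^+\text{ simple},\\
\bigl(\lambda_1+\lambda_2,\ (\bk,\bk)\bigr), & \text{tensor product case}.
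\end{cases} \]
These definitions give $\det(u)^\lambda=\det_U(u)^\Lambda$ on $\Omega_U$, and $\det^{2/\eps}\in\cP_{\widehat{\underline1_s}}(V)$.

\section{Key lemmas}\label{sec_key}

\subsection{Reduction to a Jordan algebra}

Take any $s$ with $k_{s+1}=0$, and let $V=V^{(s)}$. Put
\[ f_\bk(x):=\Delta^U_\bk(x_U), \]
where $\Delta^U_\bk$ is formed in $U$ from the frame $c_1,\dots,c_s$. This polynomial lies in $\cP_\bk(\fp^+_2)$ and does not depend on $s$.

\begin{Lemma}\label{lem_reduction}
\begin{enumerate}
\item[$(1)$] We have $\cP_\bm(V)\subset\cP_\bm(\fp^+)$. Hence $\pi_\bm$ and $R_\lambda$ may be computed inside $V$ on polynomials on $V$.
\item[$(2)$] If $\pi_\bm\cP_\bk(\fp^+_2)\ne\{0\}$, then $\pi_\bm f_\bk\ne0$.
\item[$(3)$] For all $f\in\cP_\bk(\fp^+_2)$ we have $(R_\lambda f)|_{\fp^+_2}=C(\lambda,\bk)f$, where $C(\lambda,\bk):=(R_\lambda f_\bk)(e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
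Part (1) holds because every Jordan frame of $V$ extends to a frame of $\fp^+$, with the same $\Delta_\bm$. The maps $\pi_\bm$ and $f\mapsto(R_\lambda f)|_{\fp^+_2}$ commute with $K_1$, so (2) and (3) follow from Schur's lemma and $f_\bk(e)=1$.
\end{proof}

Applying the first formula of (F3) to $x$ and $\theta x$, we get the general form of \eqref{intro_identity}:
\begin{equation}\label{Jacobi}
\det\bigl((x^{-1})_U\bigr)=\det(x_U)\det(x)^{-2},\qquad x\in\Omega .
\end{equation}

\subsection{Removing a column}

\begin{Lemma}\label{lem_column}
Let $\bk$ have exactly $s\ge1$ non-zero parts. Put $\lambda^+:=\lambda+2/\eps$ and $\bk^-:=\bk-\underline1_s$. Then
\[ C(\lambda,\bk)=\frac{\prod_{i=1}^s(\Lambda+k_i-\gamma_{is})}{\eps^s\,(\lambda)_{\widehat{\underline1_s}}}\,C(\lambda^+,\bk^-). \]
\end{Lemma}

\begin{proof}
Both sides are rational in $\lambda$, so we may take $\lambda$ real and very negative. Let $V=V^{(s)}$ and $\nu:=n_s/(\eps s)-\lambda$. For a polynomial $F$ on $V$ put
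\[ I_\lambda(F):=\int_\Omega F(-y^{-1})\,\re^{-\tr y}\det(y)^{-\lambda}\,\rd y=\int_\Omega F(-y^{-1})\,\re^{-\tr y}\det(y)^{\nu}\,\rd^*y . \]
We apply Gindikin's integral first on $V$ and then on $U$.

\emph{On $V$.} We claim that
\begin{equation}\label{mean}
I_\lambda(F)=I_\lambda(1)\,(R_\lambda F)(e).
\end{equation}
Both sides are linear in $F$ and invariant under $\Aut(V)_0$. So we may assume that $V$ is simple and $F=\Delta_\bm$. Then $\nu=1+\frac d2(\eps s-1)-\lambda$, and (F2) with $\bz=\bm-\nu$ gives
\[ \frac{I_\lambda(\Delta_\bm)}{I_\lambda(1)}=(-1)^{|\bm|}\prod_i\frac{\Gamma\bigl(1-\lambda+\frac d2(i-1)-m_i\bigr)}{\Gamma\bigl(1-\lambda+\frac d2(i-1)\bigr)}=\frac1{(\lambda)_\bm}, \]
as claimed. Taking $F=f_\bk$, and then $F=\det^{2/\eps}$, which has even degree, we obtain
\begin{equation}\label{onV}
I_\lambda(f_\bk)=I_\lambda(1)\,C(\lambda,\bk),\qquad I_{\lambda^+}(1)=I_\lambda(1)\big/(\lambda)_{\widehat{\underline1_s}} .
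\end{equation}

\emph{On $U$.} We compute $I_\lambda(f_\bk)$ by integrating first over the fiber $y_U=u$, for fixed $u\in\Omega_U$. The integrand has constant sign, so this is permitted. By (F1) there is $g\in H_U$ such that $g^{*-1}$ lies in the triangular group $T$ of $U$ and maps $e$ to $u^{-1}$. Then $ge=u$. We write $g$ as a product of operators $P(x)$ with $x\in\Omega_U$, and let these act on $V$. Then $g$ preserves $\Omega$ and commutes with $\theta$. So the fiber is parametrized by $y=g(e+w)$ with $w\in W$, $e+w\in\Omega$. By (F1),
\[ \tr y=\eps\tr_Uu,\qquad \det(y)^{-\lambda}=\det_U(u)^{-\Lambda}\det(e+w)^{-\lambda},\qquad f_\bk(y^{-1})=\Delta^U_\bk(u^{-1})\,f_\bk\bigl((e+w)^{-1}\bigr), \]
and
\[ \rd y=\frac{\Det_Vg}{\Det_Ug}\,\rd u\,\rd w=\det_U(u)^{n_s/s}\,\rd^*u\,\rd w . \]
The variables have separated. Put $N:=n_s/s-\Lambda$ and
\[ J(\lambda,\bk):=\int_{w\in W,\ e+w\in\Omega}f_\bk\bigl((e+w)^{-1}\bigr)\det(e+w)^{-\lambda}\,\rd w . \]
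Using (F2) and \eqref{gamma}, we get
\begin{align}
I_\lambda(f_\bk)&=(-1)^{|\bk|}J(\lambda,\bk)\int_{\Omega_U}\Delta^U_{\bk-N}(u^{-1})\,\re^{-\eps\tr_Uu}\,\rd^*u\notag\\
&=(-1)^{|\bk|}J(\lambda,\bk)\,c_U\,\eps^{|\bk|-sN}\prod_{i=1}^s\Gamma(1+\gamma_{is}-\Lambda-k_i).\label{onU}
\end{align}

We never need the value of $J$. By \eqref{Jacobi}, $\det_U\bigl(((e+w)^{-1})_U\bigr)=\det(e+w)^{-2/\eps}$. Since $\Delta^U_\bk=\det_U\cdot\,\Delta^U_{\bk^-}$, this gives $J(\lambda,\bk)=J(\lambda^+,\bk^-)$. Passing from $(\lambda,\bk)$ to $(\lambda^+,\bk^-)$ raises $\Lambda$ by $2$. Thus in \eqref{onU} it lowers each argument of $\Gamma$ by $1$, raises the exponent of $\eps$ by $s$, and changes the sign by $(-1)^s$. Therefore
\[ I_\lambda(f_\bk)=\eps^{-s}\prod_{i=1}^s(\Lambda+k_i-\gamma_{is})\cdot I_{\lambda^+}(f_{\bk^-}), \]
and \eqref{onV} gives the lemma.
\end{proof}

\subsection{From polynomials to eigenvalues}

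From here on, $V=V^{(r_2)}$.

\begin{Lemma}\label{lem_moment}
If $\pi_\bm f_\bk\ne0$, then there exists $y\in V$ with eigenvalues $\bm$ such that $y_U=\frac1\eps\sum_ik_ic_i$.
\end{Lemma}

In the tensor product case, the two components of $y$ have the eigenvalues $\bm'$ and $\bm''$.

\begin{proof}
The polynomials $\Delta_\bm\circ g$, $g\in\Aut(V)_0$, span $\cP_\bm(V)$. So the real function $g\mapsto\langle\Delta_\bm\circ g,f_\bk\rangle_F$ on the compact group $\Aut(V)_0$ is not identically zero. Choose $g$ at which its absolute value is maximal, and put $h:=\Delta_\bm\circ g$. Then $\langle h,f_\bk\rangle_F\ne0$. Since $g$ is a critical point and derivations are skew,
\begin{equation}\label{critical}
\langle\delta h,f_\bk\rangle_F=\langle h,\delta f_\bk\rangle_F=0\qquad\text{for every derivation $\delta$ of $V$}.
\end{equation}
The polynomial $h$ is the $\Delta_\bm$ of some Jordan frame $\{e_i\}$ of $V$. Put $y:=\sum_im_ie_i$ and $y_0:=\frac1\eps\sum_ik_ic_i$.

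Let $v\in U$. Applying \eqref{Iwasawa} in $V$ and in $U$, we get derivations $\delta_1$, $\delta_2$ of $V$ with
\[ (L(v)+\delta_1)h=(v|y)\,h,\qquad (L(v)+\delta_2)f_\bk=(v|y_0)\,f_\bk . \]
For the second equality, note that $\delta_2$ is a sum of commutators $[L(x),L(x')]$ with $x,x'\in U$. It therefore extends to a derivation of $V$, and both it and $L(v)$ commute with $x\mapsto x_U$. The factor $1/\eps$ in $y_0$ comes from $\tr_U=\eps^{-1}\tr$. As $L(v)$ is self-adjoint, \eqref{critical} gives
\[ (v|y)\langle h,f_\bk\rangle_F=\langle L(v)h,f_\bk\rangle_F=\langle h,L(v)f_\bk\rangle_F=(v|y_0)\langle h,f_\bk\rangle_F . \]
This holds for all $v\in U$, so $y_U=y_0$.
\end{proof}

\begin{Lemma}\label{lem_idempotent}
Let $\fp^+$ be simple, and let $q\in V$ be an idempotent of rank $a$.
\begin{enumerate}
\item[$(1)$] The eigenvalues $\alpha_i$ of $q_U$ in $V$ satisfy $\alpha_i+\alpha_j=1$ for $i+j=2a+1$.
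\item[$(2)$] In the non-simple case, the eigenvalues $\alpha'_i$ of $q_{U'}$ in $U'$ and $\alpha''_j$ of $q_{U''}$ in $U''$ satisfy $\alpha'_i+\alpha''_j=1$ for $i+j=a+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All these eigenvalues are non-negative. In (1) put $\alpha'=\alpha''=\alpha$ and $b=2a$, and in (2) put $b=a$. For $t>0$, the element $x=e+(t-1)q$ has $\det x=t^a$ and $x^{-1}=e+(t^{-1}-1)q$. By \eqref{Jacobi} in case (1), and by the second formula of (F3) in case (2),
\[ \prod_i\bigl(1+(t-1)\alpha'_i\bigr)=t^b\prod_j\bigl(1+(t^{-1}-1)\alpha''_j\bigr). \]
The same holds with $\alpha'$ and $\alpha''$ exchanged. Comparing degrees in $t$, we see that each list has at most $b$ non-zero terms. With $t=1+\tau$ the identity becomes
\[ \prod_{i=1}^b(1+\tau\alpha'_i)=\prod_{j=1}^b\bigl(1+\tau(1-\alpha''_j)\bigr). \]
Hence $\alpha'_1,\dots,\alpha'_b$ is the non-increasing rearrangement of $1-\alpha''_1,\dots,1-\alpha''_b$. That is, $\alpha'_i=1-\alpha''_{b+1-i}$.
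\end{proof}

\section{Main results}\label{sec_results}

\subsection{Results on weighted Bergman inner products}

We identify $\bk$ with its Young diagram $\{(i,t)\mid 1\le t\le k_i\}$, and let $\ell(t)$ be the length of the $t$-th column.

\begin{Theorem}\label{thm_top}
Let $\Re\lambda>p-1$ and $f\in\cP_\bk(\fp^+_2)$. For $z\in\fp^+_2$ we have $\bigl\langle f(x),\re^{(x|\overline z)}\bigr\rangle_{\lambda,x}=C(\lambda,\bk)f(z)$, where
\begin{equation}\label{top}
C(\lambda,\bk)=\frac{\prod_{(i,t)\in\bk}\bigl(\Lambda+k_i+t-1-\gamma_{i,\ell(t)}\bigr)}{\eps^{|\bk|}\,(\lambda)_{\widehat\bk}}
=\frac1{\eps^{|\bk|}\,(\lambda)_{\widehat\bk}}\prod_{1\le i\le j\le r_2}\frac{(\Lambda-\gamma_{ij})_{k_i+k_j}}{(\Lambda-\gamma_{ij})_{k_i+k_{j+1}}}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm_poles}
If $\fp^+$ is simple, define $\phi(\bk)$ by
\[ \phi(\bk)_a:=\begin{cases}
\min\{k'_i+k''_j\mid i+j=a+1\}, & \text{non-simple case},\\
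\min\{k_i+k_j\mid i+j=2a+1\}, & \text{simple case},\ \eps=1,\\
\min\{\lfloor(k_i+k_j)/2\rfloor\mid i+j=a+1\}, & \text{simple case},\ \eps=2,
\end{cases} \]
where $i,j\ge1$. In the tensor product case put $\phi(\bk):=(\bk,\bk)$. Then
\begin{equation}\label{support}
\cP_\bk(\fp^+_2)\subset\bigoplus_{\bm\le\phi(\bk)}\cP_\bm(\fp^+),
\end{equation}
where $\le$ is taken entry by entry. Consequently, for $f\in\cP_\bk(\fp^+_2)$, the function
\[ (\lambda)_{\phi(\bk)}\bigl\langle f(x),\re^{(x|\overline z)}\bigr\rangle_{\lambda,x} \]
is a polynomial in $\lambda$ and $z\in\fp^+$.
\end{Theorem}

\begin{Remark}
The three minima are the partitions $\phi_0$, $\phi_1$, $\phi_2$ of \cite{N3}. There the indices are allowed to exceed the ranks by at most one, which does not change the minima. Thus Theorem~\ref{thm_poles} consists of Theorems 5.2, 6.2 and 8.1 of \cite{N3}. The expansion in the last of these is \eqref{FK}, with the sum restricted by \eqref{support}.
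\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm_top}]
By \eqref{FK} and Lemma~\ref{lem_reduction}\,(3), only \eqref{top} has to be proved. We show the first equality by induction on $k_1$. Both sides are $1$ for $\bk=0$. Otherwise let $s=\ell(1)$. The boxes of the first column contribute $\prod_{i=1}^s(\Lambda+k_i-\gamma_{is})$. Any other box contributes the same factor to $(\lambda,\bk)$ as its left translate does to $(\lambda^+,\bk^-)$, because $\Lambda$ rises by $2$ while $k_i$ and $t$ each drop by $1$. Moreover $(\lambda)_{\widehat\bk}=(\lambda)_{\widehat{\underline1_s}}(\lambda^+)_{\widehat{\bk^-}}$. So the induction step is exactly Lemma~\ref{lem_column}. For the second equality, group the boxes by their row $i$ and their column length $j$. The columns of length $j$ are those with $k_{j+1}<t\le k_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poles}]
Suppose $\pi_\bm\cP_\bk(\fp^+_2)\ne\{0\}$. Lemmas~\ref{lem_reduction} and \ref{lem_moment} give $y=\sum_im_ie_i\ge0$ with $y_U=\frac1\eps\sum_ik_ic_i$.

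In the tensor product case, $y=(y',y'')$ and $y'+y''$ has the eigenvalues $\bk$. Since $y',y''\le y'+y''$, (F4) gives $\bm',\bm''\le\bk$.

Now let $\fp^+$ be simple. Fix $a$ with $m_a>0$, and put $q:=e_1+\dots+e_a$. Then $y\ge m_aq$. The projections onto $U$, $U'$ and $U''$ preserve the order. In the non-simple case, (F4) and Lemma~\ref{lem_idempotent}\,(2) therefore give
\[ k'_i+k''_j\ge m_a(\alpha'_i+\alpha''_j)=m_a,\qquad i+j=a+1 . \]
In the simple case, let $\kappa_i$ be the eigenvalues of $y_U$ in $V$. In the same way, Lemma~\ref{lem_idempotent}\,(1) gives
\[ \kappa_i+\kappa_j\ge m_a,\qquad i+j=2a+1 . \]
If $\eps=1$, then $\kappa_i=k_i$. If $\eps=2$, then $\kappa_{2i-1}=\kappa_{2i}=k_i/2$, so for $i+j=a+1$ the integer $m_a$ is at most $\kappa_{2i-1}+\kappa_{2j}=(k_i+k_j)/2$.

This proves \eqref{support}. The last claim follows from \eqref{FK}, because $(\lambda)_\bm$ divides $(\lambda)_{\phi(\bk)}$ when $\bm\le\phi(\bk)$.
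\end{proof}

\subsection[Results on restriction to subgroups]{Results on restriction of $\cH_\lambda(D)$ to subgroups}

Let $\lambda>p-1$. By \cite[Theorems 8.3 and 8.4]{Ko}, $\cH_\lambda(D)|_{\widetilde G_1}$ is the Hilbert direct sum of mutually inequivalent holomorphic discrete series representations, one generated by each $\cP_\bk(\fp^+_2)$. Let $\cF_{\lambda,\bk}$ be a symmetry breaking operator from $\cH_\lambda(D)$ onto a unitary model of the $\bk$-th summand. As in \cite[Proposition 2.6]{N3}, we normalize it by $\|\cF_{\lambda,\bk}f\|=\|f\|_F$ for $f\in\cP_\bk(\fp^+_2)$.

\begin{Corollary}\label{cor_Plancherel}
For $f\in\cP_\bk(\fp^+_2)$ we have $\|f\|_\lambda^2=C(\lambda,\bk)\|f\|_F^2$. For all $f\in\cH_\lambda(D)$ we have
\[ \|f\|_\lambda^2=\sum_\bk C(\lambda,\bk)\,\|\cF_{\lambda,\bk}f\|^2 . \]
\end{Corollary}

\begin{proof}
For $f\in\cP_\bk(\fp^+_2)$, \eqref{FK} gives $\|f\|^2_\lambda=\langle(R_\lambda f)|_{\fp^+_2},f\rangle_F=C(\lambda,\bk)\|f\|_F^2$. By Schur's lemma, $\cF_{\lambda,\bk}$ is a multiple of an isometry on the $\bk$-th summand and vanishes on the others. The first formula determines the multiple.
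\end{proof}

\section{Explicit formulas}\label{sec_cases}

It remains to check that \eqref{top} specializes to the formulas of \cite{N3}. Separating the terms with $i=j$ in the numerator, we have
\begin{equation}\label{top2}
C(\lambda,\bk)=\frac{\prod_i(\Lambda-\gamma_{ii})_{2k_i}}{\eps^{|\bk|}\,(\lambda)_{\widehat\bk}}\cdot
\frac{\prod_{1\le i<j\le r_2}(\Lambda-\gamma_{ij})_{k_i+k_j}}{\prod_{1\le i<j\le r_2+1}(\Lambda-\gamma_{i,j-1})_{k_i+k_j}} .
\end{equation}
If $\fp^+$ is simple, then $n_j/j=\eps\bigl(1+\frac d2(\eps j-1)\bigr)$. In particular, for $\eps=1$ we have $\gamma_{ii}=\frac d2(i-1)$, and the first fraction in \eqref{top2} equals $1$.

\subsection[Non-simple case]{Case $\fp^+_2$ is non-simple}

Here $d_{it}$ is $d$ if $c_i$ and $c_t$ lie in the same ideal, and $0$ otherwise. Suppose that $c_i$ is the $\xi$-th member of the frame in its ideal, and that exactly $\eta$ of $c_1,\dots,c_j$ lie in the other ideal. Then $\gamma_{ij}=\frac d2(\xi+\eta-1)$. So in \eqref{top2} the factors with $c_i$ and $c_j$ in the same ideal cancel. The others give
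\[ C(\lambda,\bk)=\frac{\prod_{\xi=1}^{r'}\prod_{\eta=1}^{r''}\bigl(\lambda-\frac d2(\xi+\eta-1)\bigr)_{k'_\xi+k''_\eta}}
{\prod_{\xi=1}^{r'+1}\prod_{\eta=1}^{r''+1}\bigl(\lambda-\frac d2(\xi+\eta-2)\bigr)_{k'_\xi+k''_\eta}}, \]
where the factors with $\xi=r'+1$ or $\eta=r''+1$ come from $j=r_2+1$. This is \cite[Theorem 5.1]{N3}.

\subsection[Simple case]{Case $\fp^+_2$ is simple}

Here all the $d_{it}$ equal the multiplicity $d_2$ of $\fp^+_2$. If $U=V$, then $f_\bk\in\cP_\bk(\fp^+)$, so $R_\lambda$ is the scalar $1/(\lambda)_\bk$ on $\cP_\bk(\fp^+_2)$. This is the easy case \cite[Theorem 4.1]{N3}. The remaining pairs form the three families of \cite[Theorem 6.1]{N3}.

For $\eps=1$ and $r_2=2$ we have $\gamma_{11}=0$, $\gamma_{12}=\frac{d-d_2}2$ and $\gamma_{22}=\frac d2$, so
\[ C(\lambda,\bk)=\frac{\bigl(\lambda+k_1-\frac{d-d_2}2\bigr)_{k_2}}{(\lambda)_{k_1+k_2}\bigl(\lambda-\frac d2\bigr)_{k_2}} . \]
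For $\eps=1$ and $d_2=d/2$ we have $\gamma_{ij}=\frac d4(i+j-2)$, so
\[ C(\lambda,\bk)=\frac{\prod_{1\le i<j\le r_2}\bigl(\lambda-\frac d4(i+j-2)\bigr)_{k_i+k_j}}{\prod_{1\le i<j\le r_2+1}\bigl(\lambda-\frac d4(i+j-3)\bigr)_{k_i+k_j}} . \]
For $\eps=2$, with $d_2=2d$ or $r_2=1$, we have $\gamma_{ij}=1+d(i+j-1)$. Applying $(2x)_{2k}=4^k(x)_k(x+\frac12)_k$ to the first fraction in \eqref{top2}, we get
\[ C(\lambda,\bk)=2^{|\bk|}\prod_{i=1}^{r_2}\frac{\bigl(\lambda-\frac12-\frac d2(2i-1)\bigr)_{k_i}}{(\lambda-d(i-1))_{k_i}}\cdot
\frac{\prod_{1\le i<j\le r_2}(2\lambda-1-d(i+j-1))_{k_i+k_j}}{\prod_{1\le i<j\le r_2+1}(2\lambda-1-d(i+j-2))_{k_i+k_j}} . \]

\subsection{Tensor product case}

Here $n_j/j=2+d(j-1)$ and $d_{it}=d$, so $\gamma_{ij}=1+\frac d2(i+j-2)$. For $f\in\cP_\bk(\fp^+_0)$, the polynomial $f(x-y)$ lies in $\cP_\bk(\fp^+_2)$ and takes the value $2^{|\bk|}f(z)$ at $(z,-z)$. Theorem~\ref{thm_top} with weights $(\lambda,\mu)$ therefore gives
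\[ \bigl\langle f(x-y),\re^{(x-y|\overline z)}\bigr\rangle_{(\lambda,\mu),(x,y)}
=\frac{f(z)}{(\lambda)_\bk(\mu)_\bk}\cdot
\frac{\prod_{1\le i\le j\le r_2}\bigl(\lambda+\mu-1-\frac d2(i+j-2)\bigr)_{k_i+k_j}}{\prod_{1\le i<j\le r_2+1}\bigl(\lambda+\mu-1-\frac d2(i+j-3)\bigr)_{k_i+k_j}} . \]
This is \cite[Theorem 8.4]{N3}.

\end{document}
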